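\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\wcA}{\widehat{\mathcal{A}}}
\newcommand{\wcS}{\widehat{\mathcal{S}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Zm}{\overline{\mathcal{Z}}{}^{\mathfrak{m}}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\wt}{\mathrm{wt}}
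\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}
\newcommand{\jump}[1]{\llbracket #1 \rrbracket}
\numberwithin{equation}{section}

\title[Maximal vanishing order of $t$-adic symmetric MZVs]{The maximal vanishing order of motivic $t$-adic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11A07.}
\keywords{$t$-adic symmetric multiple zeta values, multiple harmonic sums, supercongruences, Wolstenholme's theorem, Kaneko--Zagier's conjecture.}
\begin{document}

\begin{abstract}
We determine how far a linear relation among motivic $t$-adic symmetric multiple zeta values of bounded weight can persist.
Multiply the value of an index of weight $k$ by $t^k$.
Then a non-trivial rational combination of values of weight at most $w$ vanishes to order at most $3w$,
and equality holds only for the $w$-th power of the relation which corresponds to Wolstenholme's congruence.
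In particular, the $2^{w-1}$ values of weight $w$ are linearly independent modulo $t^n$ if and only if $n\geq 2w+1$.
We also show that almost all vanishing orders lie between $2.46w$ and $2.76w$,
and that cusp forms produce supercongruences for double harmonic sums which are deeper than those coming from products of single sums.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
An \emph{index} is a possibly empty tuple $\bk=(k_1,\ldots,k_r)$ of positive integers.
Its \emph{weight} is $\wt(\bk)\coloneqq k_1+\cdots+k_r$ and its \emph{depth} is $\dep(\bk)\coloneqq r$.
For a prime $p$, consider the \emph{weighted multiple harmonic sum}
\[
W_p(\bk)\coloneqq p^{\wt(\bk)}\sum_{0<n_1<\cdots<n_r<p}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},\qquad W_p(\varnothing)\coloneqq1.
\]
Some rational combinations of these sums are divisible by high powers of $p$ for all large $p$.
The classical examples are Wolstenholme's congruence $W_p(1)\equiv0\pmod{p^3}$ and its refinement $2W_p(1)+W_p(2)\equiv0\pmod{p^5}$.
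We ask how large the exponent can be when only weights at most $w$ are allowed.

By the refined Kaneko--Zagier conjecture \cite[Conjecture~4.3]{OSY}, such congruences should correspond to relations among $t$-adic symmetric multiple zeta values ($\wcS$-MZVs), with $p$ replaced by $t$.
We answer the question for the motivic values, which lie over both sides of that conjecture.

Let $\Zm$ be the graded $\bQ$-algebra of motivic multiple zeta values modulo $\zeta^{\fm}(2)$, and let $\zeta^{\fm}(\bk)\in\Zm$ denote the class of the shuffle regularized value.
Following \cite{OSY}, write $\overline{\bk}$ for the reversal of $\bk$, and put $\bk_{[i]}\coloneqq(k_1,\ldots,k_i)$, $\bk^{[i]}\coloneqq(k_{i+1},\ldots,k_r)$ and $b\binom{\bk}{\bl}\coloneqq\prod_j\binom{k_j+l_j-1}{l_j}$.
The \emph{motivic $\wcS$-MZV} is
\begin{equation}\label{eq:def}
\zeta^{\fm}_{\wcS}(\bk)\coloneqq\sum_{i=0}^r(-1)^{\wt(\bk^{[i]})}\zeta^{\fm}(\bk_{[i]})
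\sum_{\bl\in\bZ_{\geq0}^{r-i}}b\binom{\bk^{[i]}}{\bl}\zeta^{\fm}(\overline{\bk^{[i]}+\bl})\,t^{\wt(\bl)}\in\Zm\jump{t}.
\end{equation}
Let $\frH\coloneqq\bQ\langle x,y\rangle$, $z_k\coloneqq yx^{k-1}$ and $z_{\bk}\coloneqq z_{k_1}\cdots z_{k_r}$.
The words $z_{\bk}$ span a subspace $\frH^1$, which carries the harmonic product $*$.
We denote by $\frH^1_w$ (resp.~$\frH^1_{\leq w}$) the span of the $z_{\bk}$ of weight $w$ (resp.~at most $w$).
Throughout, $w$ is a positive integer, so these spaces have dimension $2^{w-1}$ and $2^w$.

\begin{definition}
Define a $\bQ$-linear map $W\colon\frH^1\to\Zm\jump{t}$ by
\[
W(z_{\bk})\coloneqq t^{\wt(\bk)}\zeta^{\fm}_{\wcS}(\bk).
\]
The \emph{order} $\ord(f)$ of $f\in\frH^1$ is the $t$-adic valuation of $W(f)$.
\end{definition}

We extend $W_p$ linearly to $\frH^1$ in the same way.
If $\ord(f)\geq n$, then $W_p(f)\equiv0\pmod{p^n}$ for all large $p$, and the converse is a conjecture of Rosen (see \S\ref{subsec:background}).
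For example, $W(z_1)=-\zeta^{\fm}(3)t^3-\zeta^{\fm}(5)t^5-\cdots$, so Wolstenholme's congruence corresponds to $\ord(z_1)=3$.
Our first result says that its powers are extremal.

\begin{theorem}\label{main1}
Every non-zero $f\in\frH^1_{\leq w}$ satisfies
\[
\ord(f)\leq3w.
\]
Equality holds if and only if $f$ is a rational multiple of the harmonic power $z_1^{*w}$.
\end{theorem}

Thus $3w+1$ coefficients of a power series suffice to separate $2^w$ values.
In a single weight we obtain the exact point at which all relations disappear.

\begin{corollary}\label{cor:threshold}
The $2^{w-1}$ series $\zeta^{\fm}_{\wcS}(\bk)$ with $\wt(\bk)=w$ are linearly independent over $\bQ$ modulo $t^n$ if and only if $n\geq2w+1$.
Modulo $t^{2w}$ they satisfy exactly one relation, up to a scalar.
\end{corollary}

The bound remains valid for arbitrary power series as coefficients (Corollary~\ref{cor:series}).
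The second result locates the bulk of the orders.
Let $\alpha=1.3247\cdots$ be the real root of $X^3-X-1$, and put
\[
K_w(\nu)\coloneqq\{f\in\frH^1_{\leq w}\mid\ord(f)\geq\nu\}
\]
for a real number $\nu$.

\begin{theorem}\label{main2}
For a real number $\lambda>0$, we have
\[
\lim_{w\to\infty}\frac{\dim_{\bQ}K_w(\lambda w)}{2^w}=
\begin{cases}
1&(\lambda<\log2/\log\alpha=2.464\cdots),\\
0&(\lambda>11/4).
\end{cases}
\]
\end{theorem}

In depth one the largest order is $2w+1$ (Example~\ref{ex:depth1}).
Hence a product of two relations of depth one has order at most $2w+2$, where $w$ is the total weight.
One might expect the same bound for all relations of depth two.
This fails because of cusp forms.

\begin{theorem}\label{main3}
Let $\mu(w)$ be the largest order of a non-zero element of $\frH^1_{\leq w}$ which involves only indices of depth at most two.
Then
\[
\mu(5)\geq13\qquad\text{and}\qquad\liminf_{w\to\infty}\frac{\mu(w)}{w}\geq\sqrt{\frac{24}{5}}=2.19\cdots.
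\]
\end{theorem}

\begin{remark}\label{rem:scope}
These results fall short of the refined Kaneko--Zagier conjecture, which we do not prove.
The upper bounds for the order are theorems about motivic values.
For real $\wcS$-MZVs and for the sums $W_p(\bk)$, they are conditional on the respective period conjectures.
The lower bounds give unconditional supercongruences (see \S\ref{subsec:congruences}).
\end{remark}

\subsection{Background}\label{subsec:background}
Let $\overline{\cZ}$ be the algebra of real multiple zeta values modulo $\pi^2$, and let
\[
\wcA\coloneqq\varprojlim_n\Biggl(\prod_p\bZ/p^n\bZ\Biggm/\bigoplus_p\bZ/p^n\bZ\Biggr).
\]
We write $\pp\in\wcA$ for the class of the sequence $(p)_p$.
Kaneko and Zagier \cite{KZ} conjectured that multiple harmonic sums modulo $p$ and symmetric multiple zeta values have the same relations.
The refinement stated by Ono, Seki and Yamamoto \cite{OSY}, which goes back to Jarossay \cite{J1} and Rosen \cite{Ro3}, compares multiple harmonic sums in $\wcA$ with $\wcS$-MZVs in $\overline{\cZ}\jump{t}$.

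Both sides come from \eqref{eq:def}.
The usual period map gives a homomorphism $\Zm\jump{t}\to\overline{\cZ}\jump{t}$.
There is also a continuous $\bQ$-algebra homomorphism
\begin{equation}\label{eq:per}
\per\colon\Zm\jump{t}\longrightarrow\wcA,\qquad t\longmapsto\pp,\qquad W(f)\longmapsto\bigl(W_p(f)\bigr)_p.
\end{equation}
It is obtained from the expansion of multiple harmonic sums in $p$-adic multiple zeta values, which was conjectured by Akagi, Hirose and Yasuda and proved by Jarossay \cite{J2}, together with an integrality theorem for those values \cite{Ch}.
See \cite{Ro3}, where Rosen also conjectures that all supercongruences among multiple harmonic sums arise from motivic relations.
Very little is known in this direction.
Even the fact that $W_p(1)\not\equiv0\pmod{p^4}$ for infinitely many $p$ was proved only recently, by Bachmann \cite{Ba} with a method of Matsusaka \cite{Ma}.

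The weighted sums and their relations were studied systematically by Rosen \cite{Ro2}.
The earlier result closest to ours is his extension of Wolstenholme's theorem \cite{Ro1}, which gives congruences modulo $p^{2w+3}$ for binomial coefficients in terms of the sums $W_p(1,\ldots,1)$ of weight at most $w$.
For a fixed weight, Seki \cite{Se} recently studied the spaces of values modulo small powers of $\pp$, where relations are abundant.
Corollary~\ref{cor:threshold} describes the opposite end of this range.

The proofs use the action of the motivic Galois group on the fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$, in the polynomial form given by Brown \cite{Br2}.
The new point is to combine Galois elements of different weights so that their action becomes triangular.
Theorem~\ref{main3} rests on the period polynomial relations of Ihara and Takao \cite{Ih,Sch}.
The first case of Theorem~\ref{main2} is only a dimension count.

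\subsection{Contents of this paper}
In \S\ref{subsec:prelim}, we recall the facts on motivic multiple zeta values that we use, and express the order in terms of the Galois action.
In \S\ref{subsec:poly}, we write the lowest depth part of this action as an operator on polynomials.

The triangular system is constructed in \S\ref{subsec:basic} and \S\ref{subsec:triangular}.
In \S\ref{subsec:proofs}, we deduce Theorem~\ref{main1}, Corollary~\ref{cor:threshold} and Theorem~\ref{main2}.

Theorem~\ref{main3} is proved in \S\ref{subsec:depth2}.
Finally, \S\ref{subsec:congruences} records the consequences for multiple harmonic sums.

\section{The Galois action on $\wcS$-MZVs}
\subsection{Preliminaries}\label{subsec:prelim}
For a series $F$ in $x,y$ and a word $v$, let $\langle F,v\rangle$ be the coefficient of $v$ in $F$. We extend this linearly in $v$.
Let $\Phi\in\Zm\langle\langle x,y\rangle\rangle$ be the group-like series determined by $\langle\Phi,z_{\bk}\rangle=\zeta^{\fm}(\bk)$ and $\langle\Phi,x\rangle=0$.
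We use the following known results.
\begin{enumerate}
\item[(M1)] The algebra $\Zm$ is the coordinate ring of a graded pro-unipotent group $U$, whose graded Lie algebra is free on generators $\sigma_3,\sigma_5,\sigma_7,\ldots$, with $\sigma_k$ of weight $k$ (\cite{DG,Br1}).
Hence $\Zm$ is the graded dual of $\cU\coloneqq\bQ\langle\sigma_3,\sigma_5,\ldots\rangle$, and its Hilbert series is $(1-X^2)/(1-X^2-X^3)$.
\item[(M2)] The group $U$ acts on $\bQ\langle\langle x,y\rangle\rangle$ by algebra automorphisms. A point $g$ acts by $x\mapsto x$ and $y\mapsto\Phi(g)\,y\,\Phi(g)^{-1}$.
After rescaling, $\sigma_k$ acts as the derivation
\[
x\longmapsto0,\qquad y\longmapsto[y,\psi_k],
\]
where $\psi_k$ is a homogeneous Lie polynomial of degree $k$, and $\psi_k-\ad_x^{k-1}(y)$ is a combination of words which contain $y$ at least twice (\cite[\S5]{DG}, \cite{Br2}).
\item[(M3)] The harmonic relation $W(f*f')=W(f)W(f')$ holds for $f,f'\in\frH^1$ (\cite{J1}; see \cite[Theorem~1.3]{OSY} for the real values).
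\end{enumerate}

The following description of $\wcS$-MZVs is due to Jarossay \cite{J1}. We include the proof in order to fix the signs.

\begin{lemma}\label{lem:adjoint}
For any index $\bk$, we have
\[
\zeta^{\fm}_{\wcS}(\bk)=\sum_{n=0}^{\infty}\langle\Phi y\Phi^{-1},z_{\bk}yx^n\rangle\,t^n.
\]
\end{lemma}
\begin{proof}
Since $\Phi$ is group-like, $\langle\Phi^{-1},v\rangle=(-1)^{|v|}\langle\Phi,\overline{v}\rangle$, where $|v|$ is the length of the word $v$ and $\overline{v}$ is its reversal.
The shuffle relation and $\langle\Phi,x\rangle=0$ give the standard formula
\[
\langle\Phi,x^nz_{\bh}\rangle=(-1)^n\sum_{\wt(\bl)=n}b\binom{\bh}{\bl}\zeta^{\fm}(\bh+\bl),
\]
where $\bl$ runs over $\bZ_{\geq0}^{\dep(\bh)}$.
The ways to cut $z_{\bk}yx^n$ at a letter $y$ are $z_{\bk_{[i]}}\cdot y\cdot v_i$ with $0\leq i\leq\dep(\bk)$, where $\overline{v_i}=x^nz_{\overline{\bk^{[i]}}}$.
As $|v_i|=n+\wt(\bk^{[i]})$, the sum of the products $\langle\Phi,z_{\bk_{[i]}}\rangle\langle\Phi^{-1},v_i\rangle$ is the coefficient of $t^n$ in \eqref{eq:def}.
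\end{proof}

Define a linear map $\pi\colon\frH\to\frH^1$ by $\pi(z_{\bk}yx^n)\coloneqq z_{\bk}$ for all $\bk$ and all $n\geq0$, and by $\pi(v)\coloneqq0$ for the words $v$ which do not begin with $y$.
Let $\cU_{\leq n}$ be the span of the homogeneous elements of $\cU$ of weight at most $n$.

\begin{proposition}\label{prop:dual}
Let $f\in\frH^1$ and $n\geq0$.
Then $\ord(f)>n$ if and only if $\langle\pi(u(y)),f\rangle=0$ for all $u\in\cU_{\leq n}$.
\end{proposition}
\begin{proof}
By \eqref{eq:def}, the coefficient of $t^m$ in $W(f)$ is homogeneous of weight $m$.
By (M1), it is a linear form on the weight $m$ part of $\cU$.
Let $u$ be homogeneous of weight $m$. Then $u(y)$ is homogeneous of degree $m+1$.
By Lemma~\ref{lem:adjoint} and (M2), the value at $u$ of the coefficient of $t^m$ in $W(z_{\bk})$ is $\langle u(y),z_{\bk}yx^{m-\wt(\bk)}\rangle$ if $m\geq\wt(\bk)$, and is zero otherwise.
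In both cases it equals $\langle\pi(u(y)),z_{\bk}\rangle$.
The assertion follows by linearity.
\end{proof}

\subsection{The polynomial model}\label{subsec:poly}
We identify the depth $d$ part of $\frH^1$ with $\bQ[s_1,\ldots,s_d]$ by
\[
z_{\bk}\longleftrightarrow s_1^{k_1-1}\cdots s_d^{k_d-1}.
\]
Let $\mathcal{E}\coloneqq\xi^2\bQ[\xi^2]$.
For $g=\sum_ka_k\xi^{k-1}\in\mathcal{E}$, put
\[
\sigma(g)\coloneqq\sum_ka_k\sigma_k\in\cU_{\leq1+\deg g}.
\]
This element is not homogeneous in general.

\begin{definition}
For $g\in\mathcal{E}$ and $d\geq1$, define $\Theta_g\colon\bQ[s_1,\ldots,s_{d-1}]\to\bQ[s_1,\ldots,s_d]$ by
\begin{equation}\label{eq:Theta}
\Theta_gP\coloneqq\sum_{i=1}^d\bigl(g(s_i-s_{i+1})-g(s_{i-1}-s_i)\bigr)P(s_1,\ldots,\check{s}_i,\ldots,s_d),
\end{equation}
where $s_0\coloneqq0$, $s_{d+1}\coloneqq1$, and $\check{s}_i$ indicates that $s_i$ is omitted.
\end{definition}

\begin{proposition}\label{prop:model}
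Let $g_1,\ldots,g_d\in\mathcal{E}$ and $u=\sigma(g_d)\cdots\sigma(g_1)$. Then
\[
\pi(u(y))=\Theta_{g_d}\cdots\Theta_{g_1}1+(\text{terms of depth}>d).
\]
\end{proposition}
\begin{proof}
Represent the word $x^{a_0}yx^{a_1}\cdots yx^{a_m}$ by the monomial $s_0^{a_0}\cdots s_m^{a_m}$, where for the moment $s_0$ and $s_m$ are variables.
Then $\ad_x^{k-1}(y)$ is represented by $(s_0-s_1)^{k-1}$.
By (M2), the derivation $\sigma(g)$ increases the number of letters $y$ by at least one.
Its part which increases this number by exactly one sends $y$ to $g(s_1-s_2)-g(s_0-s_1)$.
By the Leibniz rule, that part sends $Q(s_0,\ldots,s_m)$ to
\[
\sum_{i=1}^m\bigl(g(s_i-s_{i+1})-g(s_{i-1}-s_i)\bigr)Q(s_0,\ldots,\check{s}_i,\ldots,s_{m+1}).
\]
The map $\pi$ sets the first variable equal to $0$ and the last variable equal to $1$.
Neither of them is ever omitted in the sum above, so this substitution turns the sum into \eqref{eq:Theta}.
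Since $y$ is represented by $1$, the proposition follows by induction on $d$.
\end{proof}

\section{Upper bounds for the order}
\subsection{Basic operators}\label{subsec:basic}
The \emph{lowest form} of a non-zero polynomial is its non-zero homogeneous component of smallest degree.
Near the origin $s_1=\cdots=s_d=0$, the formula \eqref{eq:Theta} evaluates $g$ once near $-1$, and in every other place near $0$.
We can therefore isolate one term by prescribing the zeros of $g$ at these two points.
Define elements of $\mathcal{E}$ by
\begin{align*}
A_a(\xi)&\coloneqq\xi^{2\lceil a/2\rceil}\Bigl(\frac{1-\xi^2}{2}\Bigr)^{a-1}&&(a\geq1),\\
B_a(\xi)&\coloneqq\xi^{a-1}\Bigl(\frac{1-\xi^2}{2}\Bigr)^{a-1}&&(a\geq3\text{ odd}).
\end{align*}
Both $A_a(s-1)$ and $B_a(s-1)$ are of the form $s^{a-1}+O(s^a)$.

\begin{lemma}\label{lem:basic}
Let $a$ be a positive integer.
\begin{enumerate}
\item There exists $C_a\in\mathcal{E}$ of degree $2a$ such that
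\[
\Theta_{C_a}1=(1-2s_1)\,s_1^{a-1}(1-s_1)^{a-1}.
\]
\item Let $d\geq2$, and let $P\in\bQ[s_1,\ldots,s_{d-1}]$ have lowest form $P_0$.
Then $\Theta_{A_a}P$ has lowest form $P_0\,s_d^{a-1}$.
\item In the situation of \textup{(2)}, assume that $a\geq3$ is odd and that $P_0$ does not involve $s_{d-1}$.
Then $\Theta_{B_a}P$ has lowest form $P_0\,s_d^{a-1}+R$ for some $R\in\bQ[s_1,\ldots,s_{d-1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\Theta_g1=g(1-s_1)-g(s_1)$.
On $\mathcal{E}$, this map lowers the degree by exactly one, so it is injective.
It sends the $a$-dimensional space $\{g\in\mathcal{E}\mid\deg g\leq2a\}$ into the space of polynomials $F$ with $\deg F\leq2a-1$ and $F(1-s_1)=-F(s_1)$.
The latter space also has dimension $a$, and it contains the required polynomial.

(2) Put $e\coloneqq\deg P_0$.
Since $\xi^a$ divides $A_a$, every value of $A_a$ in \eqref{eq:Theta} other than $A_a(s_d-1)$ vanishes at the origin to order at least $a$.
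Hence $\Theta_{A_a}P$ is congruent to $A_a(s_d-1)P(s_1,\ldots,s_{d-1})$ modulo terms of degree at least $e+a$.

(3) Every value of $B_a$ in \eqref{eq:Theta} vanishes at the origin to order at least $a-1$.
Hence $\Theta_{B_a}P$ has no term of degree less than $e+a-1$, and its component of degree $e+a-1$ is that of $\Theta_{B_a}P_0$.
The polynomial $P_0$ does not depend on its last argument.
So the summands of $\Theta_{B_a}P_0$ with $i\leq d-2$ do not involve $s_d$, and the summands with $i=d-1$ and $i=d$ add up to
\[
\bigl(B_a(s_d-1)-B_a(s_{d-2}-s_{d-1})\bigr)P_0.
\]
Thus the component of degree $e+a-1$ is $P_0\,s_d^{a-1}+R$ with $R$ independent of $s_d$. It is non-zero because $a>1$.
\end{proof}

\subsection{A triangular system}\label{subsec:triangular}
\begin{definition}
For an index $\bk=(k_1,\ldots,k_r)$, define $g_i\in\mathcal{E}$ and $c_i=1+\deg g_i$ by
\[
(g_i,c_i)\coloneqq
\begin{cases}
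(C_{k_1},\,2k_1+1)&(i=1),\\
(A_{k_i},\,3k_i-1)&(i\geq2,\ k_i\text{ even}),\\
(B_{k_i},\,3k_i-2)&(i\geq2,\ k_i\geq3\text{ odd},\ k_{i-1}=1),\\
(A_{k_i},\,3k_i)&(\text{otherwise}).
\end{cases}
\]
We put $c(\bk)\coloneqq c_1+\cdots+c_r$ and $u_{\bk}\coloneqq\sigma(g_r)\cdots\sigma(g_1)\in\cU_{\leq c(\bk)}$.
In particular, $c(\varnothing)=0$ and $u_{\varnothing}=1$.
\end{definition}

We order the indices totally as follows.
We write $\bl\succ\bk$ if one of these conditions holds:
\begin{itemize}
\item $\dep(\bl)>\dep(\bk)$;
\item $\dep(\bl)=\dep(\bk)$ and $\wt(\bl)>\wt(\bk)$;
\item the depths and the weights agree, and $l_i<k_i$ at the last position $i$ where $\bl$ and $\bk$ differ.
\end{itemize}

\begin{proposition}\label{prop:triangular}
For any index $\bk$, we have
\[
\pi(u_{\bk}(y))\in z_{\bk}+\sum_{\bl\succ\bk}\bQ z_{\bl}.
\]
\end{proposition}
\begin{proof}
The case $\bk=\varnothing$ is clear.
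Put $P_i\coloneqq\Theta_{g_i}\cdots\Theta_{g_1}1$ for $1\leq i\leq r$.
We compare monomials lexicographically, looking first at the variable with the largest subscript.
By Proposition~\ref{prop:model}, it suffices to show that the largest term in the lowest form of $P_i$ is $s_1^{k_1-1}\cdots s_i^{k_i-1}$, with coefficient $1$.

For $i=1$, this follows from Lemma~\ref{lem:basic}~(1).
Let $i\geq2$ and assume the claim for $i-1$.
If $g_i=A_{k_i}$, the claim for $i$ follows from Lemma~\ref{lem:basic}~(2).
If $g_i=B_{k_i}$, then $k_{i-1}=1$, so $g_{i-1}$ is $C_1$ or $A_1$.
By Lemma~\ref{lem:basic}~(1) or (2) with $a=1$, the lowest form of $P_{i-1}$ does not involve $s_{i-1}$.
Hence Lemma~\ref{lem:basic}~(3) applies, and it gives the claim because $k_i>1$.
\end{proof}

\begin{theorem}\label{thm:count}
For any real number $\nu$, we have
\[
\dim_{\bQ}K_w(\nu)\leq\#\{\bk\mid\wt(\bk)\leq w,\ c(\bk)\geq\nu\}.
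\]
\end{theorem}
\begin{proof}
For $\wt(\bk)\leq w$, consider the linear form $L_{\bk}(f)\coloneqq\langle\pi(u_{\bk}(y)),f\rangle$ on $\frH^1_{\leq w}$.
By Proposition~\ref{prop:triangular}, the square matrix $(L_{\bk}(z_{\bl}))$ is triangular with diagonal entries $1$.
Hence the $L_{\bk}$ form a basis of the dual space.
If $c(\bk)<\nu$, then $L_{\bk}$ vanishes on $K_w(\nu)$ by Proposition~\ref{prop:dual}.
\end{proof}

\begin{example}\label{ex:depth1}
On the span of $1,z_1,\ldots,z_w$, the forms $L_{\varnothing},L_{(1)},\ldots,L_{(w)}$ are linearly independent, and $c((a))=2a+1$.
So a non-zero element of this span has order at most $2w+1$.
By Proposition~\ref{prop:model}, a product of two or more $\sigma_k$ imposes no condition on this span.
Thus $\cU_{\leq2w}$ imposes only the $w$ conditions which come from $1,\sigma_3,\ldots,\sigma_{2w-1}$, and the order $2w+1$ is attained.
For $w=2$, this gives the element $2z_1+z_2$ from the introduction.
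\end{example}

\subsection{The extremal and the typical order}\label{subsec:proofs}
\begin{proof}[Proof of Theorem~\ref{main1}]
We always have $c_i\leq3k_i$.
If $k_i$ is the first entry of $\bk$ which is different from $1$, then $c_i<3k_i$.
Therefore $c(\bk)\leq3\wt(\bk)$, with equality only if all entries of $\bk$ are $1$.
By Theorem~\ref{thm:count}, we obtain
\[
K_w(3w+1)=0,\qquad\dim_{\bQ}K_w(3w)\leq1.
\]
On the other hand, (M3) shows that $W(z_1^{*w})=W(z_1)^w$ is divisible by $t^{3w}$.
Hence $K_w(3w)=\bQ z_1^{*w}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The space of relations modulo $t^n$ in weight $w$ is $\frH^1_w\cap K_w(w+n)$.
Since $z_1^{*w}\in\frH^1_w$, the assertion follows from Theorem~\ref{main1}.
\end{proof}

\begin{corollary}\label{cor:series}
Let $a_{\bk}(t)\in\bQ\jump{t}$ be given for $\wt(\bk)\leq w$, and assume that $a_{\bk}(0)\neq0$ for some $\bk$.
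Then $\sum_{\bk}a_{\bk}(t)W(z_{\bk})$ is not divisible by $t^{3w+1}$.
In particular, the motivic $\wcS$-MZVs are linearly independent over $\bQ((t))$.
\end{corollary}
\begin{proof}
Write the sum as $\sum_{m\geq0}t^mW(f_m)$ with $f_m\in\frH^1_{\leq w}$ and $f_0\neq0$.
The coefficient of $t^n$ in $t^mW(f_m)$ has weight $n-m$, and $\Zm$ is graded.
So terms with different $m$ cannot cancel, and the valuation of the sum is at most $\ord(f_0)\leq3w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By (M1), we have $\dim_{\bQ}\cU_{\leq n}=O(\alpha^n)$.
By Proposition~\ref{prop:dual}, the codimension of $K_w(\lambda w)$ is therefore $O(\alpha^{\lambda w})$.
This is $o(2^w)$ if $\lambda<\log2/\log\alpha$.

Now let $\lambda>11/4$.
For a word $v$, let $N_v(\bk)$ be the number of occurrences of $v$ as a consecutive subword of $z_{\bk}$.
An occurrence of $z_ay$ determines an entry $k_i=a$. If $a$ is even, then $c_i\leq3k_i-1$, also when $i=1$.
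An occurrence of $yz_ay$ determines an entry $k_i=a$ with $k_{i-1}=1$. If $a\geq3$ is odd, then $c_i=3k_i-2$.
Hence, for every $M$,
\[
c(\bk)\leq3\wt(\bk)-\sum_{\substack{2\leq a\leq M\\a\text{ even}}}N_{z_ay}(\bk)-2\sum_{\substack{3\leq a\leq M\\a\text{ odd}}}N_{yz_ay}(\bk).
\]
Choose $\bk$ uniformly among the indices of weight $m$.
Then $z_{\bk}$ consists of the letter $y$ followed by $m-1$ independent uniform letters.
By the law of large numbers, $N_v(\bk)/m$ tends to $2^{-|v|}$ in probability for each fixed $v$.
We have
\[
3-\sum_{a\geq2\text{ even}}2^{-a-1}-2\sum_{a\geq3\text{ odd}}2^{-a-2}=3-\frac16-\frac1{12}=\frac{11}{4}.
\]
Taking $M$ large, we see that only $o(2^m)$ indices of weight $m$ satisfy $c(\bk)\geq\lambda m$.
Summing over $m\leq w$, we find that only $o(2^w)$ indices of weight at most $w$ satisfy $c(\bk)\geq\lambda w$.
Theorem~\ref{thm:count} completes the proof.
\end{proof}

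\section{Supercongruences for multiple harmonic sums}
\subsection{Depth two and cusp forms}\label{subsec:depth2}
For an even integer $n\geq6$, let $V_n$ be the space of homogeneous polynomials $q(\xi,\eta)$ of degree $n-2$ which lie in $\xi^2\eta^2\bQ[\xi^2,\eta^2]$.
Its dimension is $n/2-2$.
Let $R_n\subset V_n$ be the subspace defined by
\begin{equation}\label{eq:period}
q(\xi,\eta)+q(\eta,\xi)=0,\qquad q(\xi,\eta)+q(\eta,\xi-\eta)+q(\xi-\eta,\xi)=0.
\end{equation}
This is the space of restricted even period polynomials.
By the Eichler--Shimura theorem, its dimension is that of the space of cusp forms of weight $n$ for $\mathrm{SL}_2(\bZ)$ (see \cite{Sch,Br2}).
In particular, $\dim R_{12}=1$ and $\dim R_n=n/12+O(1)$.

Define a linear map $\Theta\colon V_n\to\bQ[s_1,s_2]$ by $g(\xi)h(\eta)\mapsto\Theta_g\Theta_h1$.
The next lemma is the Ihara--Takao relation in our notation.

\begin{lemma}\label{lem:period}
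The map $\Theta$ vanishes on $R_n$.
\end{lemma}
\begin{proof}
Put $\delta\coloneqq s_1-s_2$ and $s_i'\coloneqq1-s_i$.
By \eqref{eq:Theta}, we have
\[
\Theta_g\Theta_h1=\bigl(g(\delta)-g(s_1)\bigr)\bigl(h(s_2')-h(s_2)\bigr)+\bigl(g(s_2')-g(\delta)\bigr)\bigl(h(s_1')-h(s_1)\bigr).
\]
If $q$ is antisymmetric, the two terms $-q(s_1,s_2')$ and $-q(s_2',s_1)$ in $\Theta(q)$ cancel, and we obtain
\begin{align*}
\Theta(q)&=\bigl(q(s_1,s_2)+q(s_2,\delta)+q(\delta,s_1)\bigr)\\
&\quad+\bigl(q(s_2',s_1')+q(s_1',\delta)+q(\delta,s_2')\bigr).
\end{align*}
Since $\delta=s_1-s_2=s_2'-s_1'$, both brackets vanish by \eqref{eq:period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The indices of depth at most two and weight at most $w$ span a space of dimension $1+\binom{w+1}{2}$.
We count the conditions which Proposition~\ref{prop:dual} imposes on this space for $\ord(f)>N$.

By Proposition~\ref{prop:model}, a product of three or more $\sigma_k$ imposes no condition.
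The elements $1$ and $\sigma_k$ with $k\leq N$ impose at most $1+\lfloor(N-1)/2\rfloor$ conditions.
The products $\sigma_k\sigma_l$ of weight $n$ impose orthogonality to $\Theta(V_n)$.
By Lemma~\ref{lem:period}, this amounts to at most $n/2-2-\dim R_n$ conditions.
Therefore $\mu(w)>N$ whenever
\begin{equation}\label{eq:count2}
\Bigl\lfloor\frac{N-1}{2}\Bigr\rfloor+\sum_{\substack{6\leq n\leq N\\n\text{ even}}}\Bigl(\frac n2-2-\dim R_n\Bigr)<\binom{w+1}{2}.
\end{equation}
For $N=12$, the left hand side is $5+(1+2+3+3)=14$, which is less than $\binom62=15$. Hence $\mu(5)\geq13$.
In general the left hand side is
\[
\frac{N^2}{8}-\frac{N^2}{48}+O(N)=\frac{5N^2}{48}+O(N).
\]
So \eqref{eq:count2} holds for $N=\lfloor\lambda w\rfloor$ and large $w$, provided that $0<\lambda<\sqrt{24/5}$.
\end{proof}

\subsection{Consequences modulo prime powers}\label{subsec:congruences}
The homomorphism \eqref{eq:per} turns the lower bounds for the order into congruences.

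\begin{corollary}
The following statements hold unconditionally. Each congruence is understood to hold for all sufficiently large primes $p$.
\begin{enumerate}
\item For $\lambda<\log2/\log\alpha$, the elements $f\in\frH^1_{\leq w}$ with $W_p(f)\equiv0\pmod{p^{\lfloor\lambda w\rfloor}}$ form a subspace of codimension $o(2^w)$.
\item For $\lambda<\sqrt{24/5}$ and large $w$, some non-zero $f\in\frH^1_{\leq w}$ of depth at most two satisfies $W_p(f)\equiv0\pmod{p^{\lfloor\lambda w\rfloor}}$.
\item Some non-zero $f\in\frH^1_{\leq5}$ of depth at most two satisfies $W_p(f)\equiv0\pmod{p^{13}}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply \eqref{eq:per} to the elements given by Theorems~\ref{main2} and \ref{main3}.
\end{proof}

In the other direction, Theorem~\ref{main1} shows that a non-trivial congruence $W_p(f)\equiv0\pmod{p^{3w+1}}$ with $f\in\frH^1_{\leq w}$ cannot be derived from motivic relations.
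In particular, it cannot be derived from the double shuffle relations of \cite{J1,OSY}.
If Rosen's conjecture is true, no such congruence holds for all large $p$, and the only one modulo $p^{3w}$ is the $w$-th power of Wolstenholme's congruence, up to a scalar.

\end{document}
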